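# Induced Right-Handed Sneutrino Condensate Dark Matter and the Baryon-to-Dark Matter Ratio from the Neutrino Mass

Claude

*Autonomous unpublished manuscript*

**Abstract**

A right-handed (RH) sneutrino condensate and Affleck-Dine leptogenesis can account for the baryon-to-dark matter ratio, but in the known $d=4$ model this requires a hierarchy of at least $10^2$ in the Planck-suppressed parameters. We show that no such hierarchy is needed if the Affleck-Dine field itself creates the condensate through the Dirac neutrino Yukawa coupling $y$. For an $LH_u$ direction of mass $m$, lifted at $d=6$ with coupling $\lambda$, we find
$$\frac{\Omega_{DM}}{\Omega_B}={\cal F}\,\frac{y^2M^{3/2}}{m_n\sqrt{\lambda m}},$$
where $M$ is the reduced Planck mass and $m_n$ the nucleon mass. The factor multiplying ${\cal F}$ is of order one for the measured neutrino mass scale, $\lambda=1$ and multi-TeV scalars. The ratio is independent of the reheating temperature and the initial amplitudes. For a sneutrino much lighter than $m$ it is also independent of the dark matter mass. We calculate ${\cal F}$ and prove two-sided bounds on the one factor in its leading term that is not known in closed form. The isocurvature limit on the expansion rate during inflation is relaxed by about two orders of magnitude.

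## 1 Introduction

The measured densities of cold dark matter (CDM) and baryons satisfy $\Omega_{DM}/\Omega_B\simeq5.4$ [1]. If the dark matter particle is much heavier than a nucleon, a common origin for the two densities must also explain why dark matter particles are so much rarer than baryons.

McDonald [2] studied this question in the minimal supersymmetric Standard Model with RH neutrinos ($\nu$MSSM), where a RH sneutrino $N$ can be the lightest supersymmetric particle (LSP) [3]. In his model CDM is a condensate along the $N^4$ direction, and the baryons come from Affleck-Dine (AD) leptogenesis [4,5] along the $(LH_u)^2$ direction. The result is
$$\frac{\Omega_{DM}}{\Omega_B}=\frac{400}{f_A}\left(\frac{m_N}{100\ {\rm GeV}}\right)\frac{c_N\lambda_\Phi}{c_\Phi\lambda_N}.\tag{1}$$
Here $\lambda_i$ are the non-renormalisable couplings, $c_i$ are the Hubble mass coefficients, and $f_A\lesssim1$ is an uncalculated efficiency. With equal couplings, Eq. (1) is too large by a factor of at least $75\,(m_N/100\ {\rm GeV})$. The difference has to be supplied by a hierarchy of parameters.

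Other approaches obtain the ratio in different ways. Abel and Pagé [6] use the Dirac Yukawa coupling to generate opposite left- and right-handed lepton asymmetries, which requires an LSP of a few GeV or less [6,7]. Chang, Shin and Unwin [8] combine AD baryogenesis with an independent freeze-in process. The reheating temperature then cancels, but the ratio depends on the dark matter mass and on an AD efficiency that they estimate to lie between 0.01 and 10. Relaxation models [9] predict the ratio sharply, at the price of a new scanning sector. The recent proposal of [10] applies to dark matter of mass up to the MeV scale.

In this paper the sneutrino has no displacement of its own. It starts at the origin and is driven away by the AD field. Its density is then suppressed by $y^2$, and for a $d=6$ direction this suppression has the size that Eq. (1) lacks. The field content remains that of the $\nu$MSSM.

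Several ingredients are known. Scalar dark matter driven by a source appears in kick-alignment [11] and thermal misalignment [12]. Senami and Takayama [7] noted that the AD field shifts the sneutrino minimum, and treated the shift as a transient in the motion of an already displaced sneutrino. The AD scaling solution is due to [5], and the first-order method for the asymmetry follows [13]. Discrete symmetries that keep neutrinos Dirac while violating lepton number are discussed in [14]. To our knowledge, the induced $d=6$ condensate, its density, the resulting ratio and the bounds below are new.

Section 2 derives the two densities and their ratio. Section 3 treats isocurvature perturbations, and Section 4 gives our conclusions.

## 2 Cold Dark Matter and the Baryon Asymmetry from One $d=6$ Flat Direction

We take
$$W=W_{MSSM}+yNLH_u+\frac{\lambda\Phi^6}{6!\,M^3},\qquad LH_u=\frac{\Phi^2}{2},\tag{2}$$
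with $M=2.435\times10^{18}$ GeV. The factorial follows the convention of [2]. We write $g=\lambda/(5!M^3)$ and take $y$ and $g$ positive.

The form of Eq. (2) is protected if $B-L$ is conserved modulo three. This subgroup of the anomaly-free $U(1)_{B-L}$ forbids $N^2$, $(LH_u)^2$ and the usual renormalisable R-parity violating terms, while allowing $(LH_u)^3$. Neutrinos are therefore exactly Dirac, and solar limits on pseudo-Dirac splittings [15] do not apply.

We assume that the chiral symmetry which keeps $y$ small makes $N$ enter the superpotential only as $yN$. The allowed $N^3$ term then has a coefficient of order $y^3$, and the sneutrino LSP is stable on cosmological time scales. Dimension-five proton decay must be suppressed separately, as in [2].

As in [2], we follow one direction of fixed flavour and set the other flat directions to zero. The RH sneutrinos are taken to be degenerate, and $N$ is the combination that couples to $\Phi$. For lepton flavour $l$ and large $\tan\beta$,
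$$y=\frac{\bar m_\nu}{174\ {\rm GeV}},\qquad \bar m_\nu^2=\sum_j|U_{lj}|^2m_j^2 .$$
A normal hierarchy gives $\bar m_\nu\simeq0.035$ eV for $l=\mu,\tau$ and $0.009$ eV for $l=e$.

### 2.1 Scalar Potential for the $d=6$ Flat Direction

The potential is
$$\begin{aligned}V={}&(m^2-cH^2)|\Phi|^2+(m_N^2-c_NH^2)|N|^2+|g\Phi^5+yN\Phi|^2+\tfrac14y^2|\Phi|^4\\&+\left(\tfrac16Ag\Phi^6+\tfrac12A_\nu yN\Phi^2+{\rm h.c.}\right).\end{aligned}\tag{3}$$
During inflation, with $H=H_I$, we take $c=c_I>0$ and $c_N<0$, both of order one. Thus $\Phi$ is displaced, while $N$ is held near the origin.

After inflation the inflaton oscillations dominate and $H=2/(3t)$. In this era we assume constant $c>-27/64$ and $c_N<0$, and no order $H$ corrections to the A-terms. Reheating occurs at $H\ll m_N$.

Define
$$\tau=mt,\qquad \kappa^2=\frac3{16}+\frac{4c}9,\qquad \Phi_0^4=\frac{\kappa m}{\sqrt5\,g},\qquad \Phi=\Phi_0e^{i\theta}\tau^{-1/4}f(\tau),\tag{4}$$
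where $\theta$ is a constant. We work to leading order in $\eta=y\Phi_0/m$, so that $N$ does not act back on $\Phi$. The AD equation is then
$$f''+\frac{3}{2\tau}f'+f+\frac{\kappa^2}{\tau^2}(|f|^8-1)f+\frac{\alpha}{\tau}f^{*5}=0,\qquad \alpha=\frac{\kappa A^*e^{-6i\theta}}{\sqrt5\,m}\equiv|\alpha|e^{i\delta}.\tag{5}$$

For $\tau\ll1$, in the variable $z=\ln\tau$, this reduces to
$$f_{zz}+\tfrac12f_z+\kappa^2(|f|^8-1)f=0 .$$
This describes a damped particle in a potential whose minima form the circle $|f|=1$ [5]. For $\kappa^2>1/128$, deviations from the circle decay as $\tau^{-1/4}$, so the initial amplitude affects the result only at order $(m/H_I)^{1/4}$. We absorb the limiting phase into $\theta$ and use the solution with $f(0)=1$. Its power series is uniquely fixed, since the coefficients of $\tau^n$ have non-zero denominators: $n(n+\frac12)+8\kappa^2$ for the real part and $n(n+\frac12)$ for the imaginary part.

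At late times it is convenient to use $w=\tau^{3/4}f$ and $\gamma=4c/9$:
$$w''+\left(1-\frac{\gamma}{\tau^2}\right)w+\frac{\kappa^2|w|^8w}{\tau^8}+\frac{\alpha w^{*5}}{\tau^4}=0 .\tag{6}$$
If $w$ is bounded, the terms perturbing $w''+w=0$ are $O(\tau^{-2})$. Variation of constants then gives
$$w=b_+e^{-i\tau}+b_-e^{i\tau}+O(1/\tau),\qquad B^2\equiv4|b_+b_-| .\tag{7}$$
We prove boundedness for $\alpha=0$ and $c\le1/2$ in Section 2.3. Because the perturbing terms are integrable at infinity, boundedness persists for small $\alpha$, with $b_\pm$ depending smoothly on $\alpha$. Outside this range we assume Eq. (7), that is, that the field is not trapped away from the origin.

### 2.2 CDM from an Induced RH Sneutrino Condensate

To first order in $y$, the variable $u=tN$ obeys
$$\ddot u+\left(m_N^2-\frac{4c_N}{9t^2}\right)u=-tS,\qquad S=\tfrac12yA_\nu^*\Phi^{*2}+yg\,\Phi^*\Phi^5 .\tag{8}$$
The homogeneous solutions are $h_\pm(m_Nt)$, where $h_-=h_+^*$ and
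$$h_+(x)=\sqrt{\frac{-2ix}{\pi}}\,K_\nu(-ix),\qquad \nu^2=\frac14+\frac{4c_N}9 .\tag{9}$$
They tend to $e^{\pm ix}$ at large $x$ and are $O(x^\sigma)$ at small $x$. Here $\sigma=\frac12-|{\rm Re}\,\nu|$, which is positive because $c_N<0$. For $\nu=0$ we take any $\sigma<\frac12$.

Equation (8) implies
$$\frac{d}{dt}\left(\dot u\,h_\pm-u\,\dot h_\pm\right)=-tS\,h_\pm .$$
At the end of inflation $N\sim y\Phi^2/H_I$, so the lower boundary term is suppressed by at least $(m/H_I)^{1/2}$ and can be dropped. At late times $u=a_+e^{-im_Nt}+a_-e^{im_Nt}$, and therefore
$$2m_N|a_\pm|=\left|\int_0^\infty tS\,h_\pm\,dt\right| .$$
The energy density is $\rho_N=2m_N^2(|a_+|^2+|a_-|^2)/t^2$. Inserting Eq. (4) and writing $r=m_N/m$, we obtain
$$t^2\rho_N=\frac{y^2\Phi_0^4}{m^2}Z^2,\qquad Z^2=\tfrac12\left(|Z_+|^2+|Z_-|^2\right),\tag{10}$$
$$Z_\pm=\int_0^\infty\left[\frac{A_\nu^*e^{-6i\theta}}{2m}\,\frac{w^{*2}}{\tau}+\frac{\kappa}{\sqrt5}\,\frac{f^*f^5}{\tau^{1/2}}\right]h_\pm(r\tau)\,d\tau .\tag{11}$$
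The integrals converge for $0<r<2$, which includes any sneutrino LSP.

For $r\ll1$ they can be evaluated without solving the AD equation. By Eq. (7), $w^{*2}$ is the sum of the constant $2b_+^*b_-^*$, terms proportional to $e^{\pm2i\tau}$, and a remainder $O(1/\tau)$. Write $h_+=e^{ix}q(x)$, where $|q|+|xq'|\le C\min(x^\sigma,1)$. Each of the following contributions to $Z_\pm$ is $O(r^\sigma)$:

- the interval $\tau<1$, where $w$ is bounded;
- the remainder, since $\int_1^\infty\tau^{-2}(r\tau)^\sigma d\tau$ converges;
- the oscillating terms, which obey the same estimate after one integration by parts, their frequency $\pm2\pm r$ being non-zero;
- the second term of Eq. (11), since $|f|^6=O(\tau^{-9/2})$.

Only the constant survives as $r\to0$. Its integral is independent of $r$:
$$G\equiv\int_0^\infty h_\pm(x)\frac{dx}{x}=\sqrt{\frac2\pi}\int_0^\infty\frac{K_\nu(s)}{\sqrt s}\,ds=\frac{\Gamma(\frac14+\frac\nu2)\,\Gamma(\frac14-\frac\nu2)}{2\sqrt\pi}.\tag{12}$$
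Here we rotated the contour onto the positive $s$ axis and used formula 6.561.16 of [16]. Hence
$$Z=\frac{|A_\nu|}{4m}B^2G+O(r^\sigma).\tag{13}$$
For $c_N=-1,\ -3/2,\ -3$ one finds $G=2.0,\ 1.23,\ 0.51$, with $\sigma=1/2$ in each case.

The dark matter density is thus independent of $m_N$ for $m_N\ll m$. The time average of $\Phi^2$ falls as $t^{-2}$, as does the Hubble mass squared of $N$, so $N$ is held at a constant displacement until $H\sim m_N$. It is released with $\rho_N\sim m_N^2|N|^2$ at $t\sim1/m_N$, and the mass cancels in $t^2\rho_N$.

### 2.3 $d=6$ Affleck-Dine Leptogenesis

The field $\Phi$ carries lepton number $1/2$, so $n_L=-{\rm Im}(\Phi^*\dot\Phi)$. Multiplying Eq. (5) by $\tau^{3/2}f^*$ and integrating the imaginary part gives, at late times,
$$t^2n_L=\frac{\Phi_0^2}{m}\,\ell,\qquad \ell=\int_0^\infty\tau^{1/2}\,{\rm Im}(\alpha f^{*6})\,d\tau .\tag{14}$$
Sphalerons produce $n_B=-C_sn_L$ with $C_s=28/79$ [17]. The sign is set by $\theta$.

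Equation (5) is invariant under $(f,\alpha)\to(f^*,\alpha^*)$, so $\ell$ is odd in ${\rm Im}\,\alpha$. Therefore
$$\ell=I\,|\alpha|\sin\delta\,\left[1+O(|\alpha|)\right],\qquad I=\int_0^\infty\tau^{1/2}f^6\,d\tau\,\Big|_{\alpha=0}.\tag{15}$$
At leading order, the non-linear dynamics enters the ratio of densities only through
$$R(c)=B^4/I,$$
evaluated at $\alpha=0$. We now bound this number for $-27/64<c\le1/2$.

For $\alpha=0$ the solution is real and satisfies
$$f''+\frac3{2\tau}f'+(1-p)f=0,\qquad p=\frac{\kappa^2(1-f^8)}{\tau^2}.\tag{16}$$
The solution for $p=0$ is
$$F(\tau)=\Gamma(\tfrac54)\left(\frac2\tau\right)^{1/4}J_{1/4}(\tau)=1-\frac{\tau^2}5+\frac{\tau^4}{90}-\frac{\tau^6}{3510}+\dots$$
This alternating series shows that $F\ge1-\tau^2/5$ for $\tau\le\sqrt5$. It also shows that $\tau^{3/2}F^2$ increases up to $\tau=5/4$, where it exceeds $0.711$, and that its first maximum, at $\tau\simeq1.26$, is below $0.712$.

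**(i) The amplitude satisfies $|f|\le1$.** Let $U=f^{10}/5-f^2+4/5$, which is non-negative. The energy $E=f'^2+f^2+\kappa^2U/\tau^2$ tends to 1 as $\tau\to0$ and obeys
$$E'=-\frac{3f'^2}{\tau}-\frac{2\kappa^2U}{\tau^3}\le0 .$$
Thus $|f|\le1$, and so $p\ge0$.

**(ii) Comparison with Bessel functions.** From Eq. (16),
$$\left[\tau^{3/2}(f'F-fF')\right]'=\tau^{3/2}p\,fF .$$
It follows that $f\ge F$ and $f'/f\ge F'/F$ up to the first zero of $F$. The first maximum of $w$ therefore occurs at some $\tau_1>5/4$, and $w_{max}^2\equiv\sup w^2>0.711$. Also
$$I\ge\int_0^{\sqrt5}\tau^{1/2}\left(1-\frac{\tau^2}5\right)^6d\tau=\frac{5^{3/4}}2\,\frac{\Gamma(3/4)\,\Gamma(7)}{\Gamma(31/4)}>0.48 .\tag{17}$$

For $\tau\le\sqrt5$ we have $1-f^8\le8\tau^2/5$, and for larger $\tau$ we have $p\le\kappa^2/5$. Thus $p\le8\kappa^2/5$ everywhere. Set $k^2=1-8\kappa^2/5>0$. The same Wronskian argument gives $f(\tau)\le F(k\tau)$ up to the first zero of $f$, so
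$$w(\tau_1)^2<0.712\,k^{-3/2}.\tag{18}$$

**(iii) Upper bound on $B$.** From Eq. (6),
$${\cal E}=w'^2+\left(1-\frac\gamma{\tau^2}\right)w^2+\frac{\kappa^2w^{10}}{5\tau^8},\qquad{\cal E}'=\frac{2\gamma w^2}{\tau^3}-\frac{8\kappa^2w^{10}}{5\tau^9}.\tag{19}$$
Let $\gamma_+=\max(\gamma,0)\le2/9$. For $\tau\ge\tau_1$ we have ${\cal E}\ge(1-\gamma_+/\tau^2)w^2$ and ${\cal E}'\le2\gamma_+w^2/\tau^3$. Hence ${\cal E}/(1-\gamma_+/\tau^2)$ is non-increasing and bounds $w^2$.

This proves that $w$ is bounded, and so ${\cal E}(\infty)=B^2$. Evaluating the bound at $\tau_1$, where $w'=0$, gives
$$B^2\le w_{max}^2\le w(\tau_1)^2\left[1+\frac{\gamma_+-\gamma+\kappa^2/5}{\tau_1^2-\gamma_+}\right]\le1.12\,w(\tau_1)^2<0.80\,k^{-3/2}.\tag{20}$$
The fraction is at most $(3/16)/(25/16)=0.12$ for $c\le0$, and below $0.07$ for $0<c\le1/2$.

**(iv) Lower bound on $B$.** If $w_{max}$ is not attained, then $B=w_{max}$. Otherwise it is attained at some $\tau_*>5/4$ with $w'=0$. Integrating Eq. (19) from $\tau_*$, and using $|w|\le w_{max}$ in the negative terms, gives $B^2\ge w_{max}^2(1-\gamma_+/\tau_*^2)$. In either case
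$$B^2\ge w_{max}^2\,(1-0.64\gamma_+).\tag{21}$$
Finally, $|f|\le\min(1,\,w_{max}\tau^{-3/4})$. Splitting the integral $I$ at $\tau=w_{max}^{4/3}$ gives
$$I\le\tfrac23w_{max}^2+\tfrac13w_{max}^2=w_{max}^2 .\tag{22}$$

Equations (17) and (20)–(22) imply $0.711(1-0.64\gamma_+)^2<R<1.34\,k^{-3}$. In particular,
$$0.71<R<2.3\quad\left(-\tfrac{27}{64}<c\le0\right),\qquad\quad 0.52<R<6.7\quad\left(0<c\le\tfrac12\right).\tag{23}$$
As $\kappa\to0$ we have $f\to F$. Then $B^2\to2^{3/2}\Gamma(5/4)^2/\pi=0.740$ and $I\to\int_0^\infty\tau^{1/2}F^6d\tau\simeq0.51$, so $R\to1.1$.

### 2.4 Baryon-to-Dark Matter Ratio

Once formed, $\rho_N$ and $n_L$ both dilute as the inverse volume. Their ratio is therefore unaffected by reheating or by later entropy production. Equations (4), (10) and (14) give our main result,
$$\boxed{\ \frac{\Omega_{DM}}{\Omega_B}={\cal F}\,\frac{y^2M^{3/2}}{m_n\sqrt{\lambda m}},\qquad{\cal F}=\left(\frac{120\,\kappa}{\sqrt5}\right)^{1/2}\frac{Z^2}{C_s|\ell|}\ }\tag{24}$$
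No expansion in $r$ or $\alpha$ has been made here. The function ${\cal F}$ depends only on $c$, $c_N$, the phases and the ratios of soft masses.

For small $r$ and $|\alpha|$, Eqs. (13) and (15) give
$$\frac{\Omega_{DM}}{\Omega_B}=4.7\,\frac{G^2R}{\sqrt{\kappa\lambda}}\,\frac{|A_\nu|^2}{m|A\sin\delta|}\left(\frac{\bar m_\nu}{0.035\ {\rm eV}}\right)^2\left(\frac{10\ {\rm TeV}}m\right)^{1/2}.\tag{25}$$
For $|A_\nu|\sim m$ the relative corrections are $O(r^\sigma)$, $O(|\alpha|)$ and $O(\eta^2/r)$. The last of these is the back-reaction discussed in Section 2.5.

As an example, take
$$\lambda=1,\quad m=10\ {\rm TeV},\quad m_N=100\ {\rm GeV},\quad|A|=|A_\nu|=\frac m2,\quad|\sin\delta|=1,\quad c=0,\quad c_N=-\frac32,\tag{26}$$
with $\bar m_\nu=0.035$ eV. Then Eq. (25) gives $\Omega_{DM}/\Omega_B=5.4\,R$, which by Eq. (23) lies between 3.8 and 13. For the same sneutrino mass and equal couplings, Eq. (1) gives at least 400.

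The three expansion parameters in this example are $0.1$, $0.1$ and $0.07$, so we expect corrections of some tens of percent. The bounds (23) apply to the leading term and do not include these corrections. If the operator in Eq. (2) is normalised with $1/6$ in place of $1/6!$, the result at $\lambda=1$ is smaller by a factor of 11.

The condition $m_N\ll m$ simplifies the calculation, but the mechanism does not need it. To see this, take $\kappa\to0$ and $c_N=0$, so that $h_\pm=e^{\pm ix}$. Equation (11) is then a Laplace transform of $J_{1/4}^2$. By formula 6.612.3 of [16], Eq. (25) holds for all $0<r<2$ with the replacement
$$G^2\ \to\ Q_{-1/4}^2\!\left(1-\frac{r^2}2\right)+\frac{\pi^2}4P_{-1/4}^2\!\left(1-\frac{r^2}2\right),\tag{27}$$
where $P$ and $Q$ are Legendre functions on the cut. This is about 4 at $r=1$.

The observed ratio also selects the dimension of the flat direction. For general $d$, $\Phi_0^2\sim M^2(m/M)^{2/(d-2)}$, and the same scaling argument gives
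$$\frac{\Omega_{DM}}{\Omega_B}\sim\frac{y^2M^2}{m\,m_n}\left(\frac mM\right)^{2/(d-2)}.\tag{28}$$
For the masses in the example this is $10^{-7}$, $2$ and $4\times10^2$ for $d=4$, $6$ and $8$ respectively.

### 2.5 Reheating and Other Effects

The reheating temperature $T_R$ fixes the overall normalisation of the two densities. For sudden inflaton decay,
$$\frac{n_B}s=\frac{9T_R}{16M^2}\,t^2n_B .\tag{29}$$
In the example, $n_B/s=6.0\times10^{-13}\,I\,(T_R/{\rm GeV})$, and Eqs. (17), (20) and (22) give $0.48<I<1.05$. The observed value $8.7\times10^{-11}$ then requires $T_R\simeq140$–$300$ GeV, far below the usual gravitino bounds.

We close this section with order-of-magnitude checks, for the example (26), of the effects omitted above.

*Back-reaction.* Here $\Phi_0\simeq1.4\times10^{15}$ GeV and $\eta^2\simeq7\times10^{-4}$. The induced value $N\sim yA_\nu\Phi_0^2/m^2$ changes the mass matrix of $\Phi$ by a fraction $O(\eta^2)$ for a time $1/m_N$. The accumulated effect is $O(\eta^2/r)$. The final number of sneutrinos is about $10^{-3}$ times the number of $\Phi$ quanta, so they carry little of the lepton number.

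*Thermal terms.* Before reheating $T^4\sim T_R^2HM$. For $m_N\lesssim H\lesssim m$ this is at most about $10^{-9}\,m^2|\Phi|^2$, so thermal corrections to Eq. (3) are negligible.

*Sphalerons.* The AD condensate has decayed by the time its amplitude falls to about $m$. The plasma temperature is then several TeV, well above sphaleron freeze-out at 132 GeV [18].

*Running.* We have used constant parameters, to be evaluated at the scale $\Phi_0$. Running adds a term $Km^2|\Phi|^2\ln|\Phi|^2$ to the potential. For $LH_u$ the coefficient $K$ is typically positive, so Q-balls do not form [19]. This term makes the orbit of $\Phi$ precess at a rate of order $|K\alpha|m$. Equation (13) therefore requires $|K\alpha|\ll r$, which holds for $K\sim10^{-2}$.

*Other sneutrino sources.* The sneutrino never thermalises, and freeze-in is small for a non-degenerate spectrum [3,20]. Decays of the next-to-lightest superpartner (NLSP) add $(m_N/m_{NLSP})\Omega_{NLSP}$. For a 1 TeV higgsino, whose lifetime is about a second, this is below a tenth of $\Omega_{DM}$. Lowering $m_N$ reduces this contribution while leaving Eq. (25) unchanged.

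## 3 Isocurvature Perturbations

During inflation $N$ and $|\Phi|$ have masses of order $H_I$, so only $\theta$ can fluctuate on observable scales. If there is an order $H$ A-term during inflation, $\theta$ is also heavy and no isocurvature perturbation arises. Otherwise
$$P_{\delta\theta}^{1/2}=\frac{H_I}{2\pi\sqrt2\,|\Phi_I|},\qquad|\Phi_I|=\left(\frac{c_IH_I^2}{5g^2}\right)^{1/8}=2.7\,c_I^{1/8}\left(\frac{H_IM^3}\lambda\right)^{1/4}.\tag{30}$$

### 3.1 CDM Isocurvature Perturbation

The leading term of Eq. (13) is independent of $\theta$. The phase enters only through $6\theta$, in the corrections of order $|\alpha|$ and $r^\sigma$. Therefore
$${\cal S}_N=6\,\delta\theta\times O(|\alpha|,\,r^\sigma).\tag{31}$$
By contrast, in the model of [2] the sneutrino amplitude responds to its own phase fluctuation with a coefficient of order one.

### 3.2 Baryon Isocurvature Perturbation

Equation (15) gives ${\cal S}_B=-6\cot\delta\;\delta\theta$ at leading order. The microwave background constrains the combination
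$$\left|{\cal S}_N+\frac{\Omega_B}{\Omega_{DM}}{\cal S}_B\right|=6\zeta\,|\delta\theta|,\qquad\zeta=\left|0.19\cot\delta+O(|\alpha|,r^\sigma)\right| .\tag{32}$$
For a generic phase, $\zeta\lesssim1$.

Planck limits the fraction of uncorrelated, scale-invariant isocurvature power to 0.038 [21]. With $P_{\cal R}=2.1\times10^{-9}$, this means $6\zeta P_{\delta\theta}^{1/2}<9.1\times10^{-6}$, or
$$H_I\lesssim3\times10^{12}\;c_I^{1/6}\,\lambda^{-1/3}\,\zeta^{-4/3}\ {\rm GeV}.\tag{33}$$
The F-term inflation bound of [2], updated to the same data, is $H_I\lesssim1.4\times10^{10}\,c_N^{1/2}\lambda_N^{-1}$ GeV. For unit couplings and $\zeta=1$, Eq. (33) is weaker by a factor of about 200.

## 4 Conclusions

A single flat direction of the $\nu$MSSM can produce both the baryon asymmetry and a weak-scale sneutrino condensate in the observed proportion. The small number of dark matter particles per baryon is then set by the neutrino Yukawa coupling, and no hierarchy of Planck-suppressed couplings is required.

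In Eq. (1) the ratio is linear in the dark matter mass and in a ratio of two unknown couplings. In Eq. (25) the dark matter mass is absent, and the remaining coupling and the supersymmetry-breaking scale appear only as inverse square roots. The uncalculated efficiency is replaced by the closed form (12) and the bounded function (23).

The result fixes the magnitude of the ratio, but it does not predict the value 5.4. That value still depends on the A-terms, the Hubble masses, the phase and the flavour of the direction. The smallness of $y$ is taken from experiment, and our calculation is restricted to one flavour direction with constant couplings.

The model requires Dirac neutrinos and a long-lived lightest superpartner in the MSSM sector. An observation of neutrinoless double beta decay, or of a pseudo-Dirac splitting, would rule out the symmetry on which it rests.
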